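\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\p}{\varpi}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
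\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{On the existence of newform theories for split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split almost simple group over a $p$-adic field, where $p$ does not divide the order of the Weyl group, and let $r$ be a representation of the dual group. A theory of newforms computes the Artin conductor attached to $r$ from a sequence of open compact subgroups. We isolate two weak consequences of such a theory. We prove that they can be met if and only if the weights of $r$ are proportional to those of the defining representation of a classical group, of the seven-dimensional representation of $G_2$, or of the spin representation of $\mathrm{Spin}(7)$. In particular, groups of type $F_4$, $E_6$, $E_7$ and $E_8$ have no theory of newforms for any $r$. The case of $\mathrm{Spin}(7)$ leads to the paramodular groups of degree three.
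\end{abstract}

\maketitle

\section{Introduction}

In \cite{Miy}, Miyauchi completed a theory of newforms for the unramified unitary group $\mathrm{U}(2,1)$, and proposed the problem of extending it to other $p$-adic groups. The purpose of this paper is to determine the split groups for which an extension can exist at all. We start from the model case. Let $F$ be a $p$-adic field with ring of integers $\ri$, uniformizer $\p$ and residue field of order $q$. Let $K_m\subset\GL_2(\ri)$ consist of the matrices whose last row is congruent to $(0,1)$ modulo $\p^m$.

\begin{thm}[\cite{Cas}, \cite{Del}]
Let $\pi$ be an irreducible generic representation of $\GL_2(F)$.

(i) There is a least $m$ with $\pi^{K_m}\neq 0$, and for this $m$ the space $\pi^{K_m}$ is a line.

(ii) For an additive character of conductor $\ri$, the $\varepsilon$-factor of $\pi$ is $q^{-ms}$ times a constant.
\end{thm}

Thus $m$ is the Artin conductor of the $L$-parameter $\phi_\pi$. Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} extended this to $\GL(n)$. Roberts and Schmidt \cite{RS} treated $\mathrm{GSp}(4)$ with trivial central character. Okazaki \cite{Oka} allowed any central character, using subgroups which depend also on its conductor. Miyauchi's theory was carried to unramified $\mathrm{U}(2n+1)$ by Atobe, Oi and Yasuda \cite{AOY} and Cheng \cite{Ch1}, and Atobe \cite{Ato} studied even unitary groups. For $\mathrm{SO}(2n+1)$ there is a conjecture of Gross \cite{Gro}; see Tsai \cite{Tsai} and Cheng \cite{Ch2}. In each of these works the conductor belongs to the defining representation of a classical group. To our knowledge, it was not known whether anything prevents a similar theory in general.

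Let $G$ be a split reductive group over $F$ and $r$ a representation of its dual group $\hat G$. A theory of newforms for $(G,r)$ should provide open compact subgroups $K_m$ with two properties. A generic representation $\pi$ should have a fixed vector at the level $m=a(r\circ\phi_\pi)$, and no tempered representation should have one at a level below its conductor. (For $\mathrm{PGSp}(4)$ and $\mathrm{U}(2n+1)$, the non-generic tempered representations have no fixed vectors at any level \cite{RS}, \cite{AOY}.)

We ask for much less. We do not require multiplicity one, we allow a bounded number of subgroups at each level and a bounded error in the level, and we require fixed vectors only in the principal series. When this can be achieved, we say that the conductor attached to $r$ is \emph{detectable} (Definition~\ref{defn:detect}). Up to a bounded error, a conductor depends only on the restriction of the parameter to wild inertia. We take this restriction to be the one prescribed by Yu's construction, as in Kaletha's correspondence \cite{Kal}, so our results do not assume the local Langlands conjecture.

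\begin{thm}\label{thm:intro}
Let $G$ be split and almost simple, let $r$ be non-trivial, and suppose that $p$ does not divide the order of the Weyl group. The conductor attached to $r$ is detectable if and only if there is an identification of $\mathrm{Lie}(\hat G)$ with the Lie algebra in one of the pairs
\begin{equation}\label{eq:list}
(\mathfrak{sl}_n,\C^n),\quad(\mathfrak{sp}_{2n},\C^{2n}),\quad(\mathfrak{so}_n,\C^n),\quad(\fg_2,\C^7),\quad(\mathfrak{so}_7,\mathrm{spin})
\end{equation}
under which every non-zero weight of $r$ is a rational multiple of a weight of the representation in that pair.
\end{thm}

So there is no theory of newforms for $F_4$, $E_6$, $E_7$ or $E_8$, whatever $r$ may be. There is none for the adjoint conductor in rank at least two, and none for the spin conductor of $\mathrm{PGSp}(2n)$ with $n\geq4$. The obstruction applies to reductive groups too (Theorem~\ref{thm:main}). It shows that a restriction on the central character as in \cite{RS}, or a second index as in \cite{Oka}, cannot be avoided for $\mathrm{GSp}(4)$. On the positive side, the list contains the spin conductor of $\mathrm{PGSp}(6)$, which we detect by subgroups of the paramodular groups of type $(1,1,\p^k)$. For classical groups, the positive part of Theorem~\ref{thm:intro} is far weaker than the exact results quoted above, and it only serves to show that the list is sharp.

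The proof runs as follows. To an open compact subgroup $K$ we attach a lattice $\Lambda_K$ in the Lie algebra. Up to a bounded error, the conductors of the representations with $K$-fixed vectors are the values on $\Lambda_K$ of a function $A$ built from invariant polynomials. This step is a form of Howe's orbit method \cite{Howe}, and the subgroups used in it are coarse versions of those of Yu \cite{Yu} and Kim and Murnaghan \cite{KM}. The question then becomes whether boundedly many lattices can account for all classes with $A$ close to $m$ without meeting classes where $A$ is much larger. The obstruction is Gauss's lemma: the supremum norm on a lattice is multiplicative up to a constant. If the Weyl group is not transitive on the lines cut out by the weights of $r$, we construct two invariant polynomials whose product is of maximal size along a family of classes on which each factor varies. One lattice can then meet only a bounded part of the family. This leaves the pairs (\ref{eq:list}) and the adjoint representation of $\mathfrak{sl}_3$, which we exclude by Cardano's formula.

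The paper is arranged as follows. Section~\ref{sec:cond} fixes the notation and the conductors. In section~\ref{sec:level} we define detectability and deduce the main theorems from Lemma~\ref{lem:key} and three propositions. Section~\ref{sec:est} constructs the lattices $\Lambda_K$, and section~\ref{sec:weights} classifies the transitive arrangements of weights. Lemma~\ref{lem:key} is proved in section~\ref{sec:pf}. Section~\ref{sec:example} gives the subgroups for the pairs (\ref{eq:list}).

Several problems remain. We do not treat non-split groups, small $p$, or vectors which transform under a non-trivial character of the subgroup. We expect an exact theory of newforms for $\mathrm{PGSp}(6)$, in which the least paramodular level $k$ is half of the spin conductor, but we do not prove this.

\section{Conductors}\label{sec:cond}

After the notation in subsection~\ref{subsec:not}, we introduce a function $A$ on the Lie algebra in subsection~\ref{subsec:A}. The conductors of principal series and of general representations are recalled in subsections~\ref{subsec:ps} and \ref{subsec:sw}.

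\subsection{Notations}\label{subsec:not}
The absolute value with $|\p|=q^{-1}$ is extended to $\overline F$. Logarithms of real numbers are to the base $q$, and $\log^+=\max(0,\log)$. We fix a non-trivial additive character $\psi$ of $F$.

Let $G$ be a split connected reductive group over $F$, with Borel subgroup $B=TU$ and Weyl group $W$. We assume throughout that $p$ is odd and does not divide $|W|$. Then every maximal torus splits over a tame extension. Groups and Lie algebras are identified with their $F$-points. We write $O(1)$ for a quantity bounded in terms of $F$, $G$, $r$ and the choices fixed once and for all.

Put $\fa=X_*(T)\otimes\Q\subset\ft$. Fix a non-degenerate invariant symmetric form $(\ ,\ )$ on $\fg$ which takes rational values on $\fa$. A \emph{lattice} is an open compact subgroup of $\fg$. For a closed subgroup $\fl$ of $\fg$, let $\fl^\perp=\{\xi\mid\psi((\xi,\fl))=1\}$. If $\fl'$ is a lattice, then $(\fl\cap\fl')^\perp=\fl^\perp+\fl'^\perp$.

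Fix an embedding $G\subset\GL_n$. We call $Y\in\fg$ \emph{small} if its eigenvalues have absolute value at most $|p|$. The exponential map is defined, injective and $G$-equivariant on the small elements. If $\fl\subset pM_n(\ri)$ is a lattice with $[\fl,\fl]\subset p\fl$, then $\exp\fl$ is an open compact subgroup, and the Campbell--Hausdorff formula gives
\begin{equation}\label{eq:CH}
\exp Y\exp Y'\in\exp(Y+Y'+[\fl,\fl]),\qquad Y,Y'\in\fl.
\end{equation}
Moreover, if $\fl$ is a sum of subgroups, their exponentials generate $\exp\fl$ topologically. For these facts see \cite{DDMS}, Chapters 4 and 9.

\subsection{The function $A$}\label{subsec:A}
Let $r$ be an algebraic representation of $\hat G$, and $\cM$ the multiset of its non-zero weights. These are cocharacters of $T$, and we regard them as linear forms $\mu(X)=(\mu,X)$ on $\fa$ and on $\ft$. We assume that they span the dual of $\fa$. This is automatic if $G$ is almost simple and $r$ is non-trivial. Put
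\[
A(X)=\sum_{\mu\in\cM}\log^+|\mu(X)|,\qquad X\in\ft\otimes\overline F.
\]
If $c_0=1,c_1,c_2,\dots$ are the elementary symmetric functions of the $\mu\in\cM$, then
\begin{equation}\label{eq:ck}
q^{A}=\max_k|c_k|.
\end{equation}
By Chevalley's theorem, $W$-invariant polynomials on $\ft$ extend uniquely to $G$-invariant polynomials on $\fg$. Hence $A$ extends to a locally constant invariant function on $\fg$. The \emph{class} of $X\in\ft$ is the set of $\xi\in\fg$ at which all invariant polynomials have the same values as at $X$. It contains $X+\fu$.

\subsection{Principal series}\label{subsec:ps}
For a unitary character $\chi$ of $T$, let $I(\chi)$ be the normalized induced representation. The Artin conductor of its parameter composed with $r$ is
\[
a_r(\chi)=\sum_{\mu\in\cM}a(\chi\circ\mu).
\]
We say that $X\in\ft$ \emph{represents} $\chi$ if $\chi(\exp Y)=\psi((X,Y))$ for all small $Y\in\ft$. The same formula then holds for all small $Y\in\fb$, and
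\begin{equation}\label{eq:ps}
a_r(\chi)=A(X)+O(1).
\end{equation}
The representatives of $\chi$ form a coset of a fixed lattice in $\ft$. Every $X\in\ft$ represents some unitary $\chi$. After an unramified twist we may suppose that $\chi$ is $W$-regular, so that $I(\chi)$ is irreducible, tempered and generic.

\subsection{Swan conductors}\label{subsec:sw}
By \cite{Fin}, Theorem 7.12, every irreducible smooth representation $\pi$ of $G$ contains one of the types of Kim and Yu \cite{KY}. We need the following consequence. There are twisted Levi subgroups $G^0\subset\dots\subset G^d=G$, a point $x$ in the building of $G^0$, and characters $\phi_i$ of $G^i$, where for $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $\ell_i$ and $0<\ell_0<\dots<\ell_{d-1}$, such that $\pi$ contains Yu's character $\hat\phi=\prod_k\hat\phi_k$ of
\[
K_+=G^0_{x,0+}\,G^1_{x,(\ell_0/2)+}\cdots G^d_{x,(\ell_{d-1}/2)+}.
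\]
Here $\hat\phi_k$ agrees with $\phi_k$ on $K_+\cap G^k$, and for $i\geq k$ it is trivial on the subgroup
\[
J^{i+1}_+=(G^i,G^{i+1})_{x,(\ell_i+,\,(\ell_i/2)+)}
\]
of $K_+\cap G^{i+1}$; see \cite{Yu}, section 4.

Choose a maximal torus $S\subset G^0$ whose building contains $x$, and a tame Galois extension $E$ which splits $S$. Put $\theta=\prod_i\phi_i|_S$. For a cocharacter $\mu$ of $S$ over $E$, let $\theta_\mu=\theta\circ N_{E/F}\circ\mu$, a character of $E^\times$. We measure its depth with the valuation of $F$, and give depth zero to tame characters. By genericity (see \cite{Kal}, section 3.6),
\begin{equation}\label{eq:generic}
\mathrm{depth}(\theta_{\alpha^\vee})=\ell_i\quad\text{if $\alpha$ is a root of $G^{i+1}$ but not of $G^i$.}
\end{equation}
Viewing the weights of $r$ as cocharacters of $S$, we define
\[
\sw_r(\pi)=\sum_{\mu\in\cM}\mathrm{depth}(\theta_\mu).
\]
We fix one type for each $\pi$. By Corollary~\ref{cor:sw} below, another choice could change $\sw_r(\pi)$ only by $O(1)$, which is immaterial for us.

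\begin{rem}
Suppose that the restriction of an $L$-parameter $\phi_\pi$ to wild inertia is that of the parameter of $\theta$. This holds by construction for the parameters of regular supercuspidal representations in \cite{Kal}. Then $\sw_r(\pi)$ is the Swan conductor of $r\circ\phi_\pi$, so that
\[
0\leq a(r\circ\phi_\pi)-\sw_r(\pi)\leq\dim r.
\]
\end{rem}

\section{Levels and conductors}\label{sec:level}

Subsection~\ref{subsec:level} contains the definition of detectability and the statements on which the proofs rest. In subsection~\ref{subsec:main} we derive the main theorems from them.

\subsection{Level systems}\label{subsec:level}
A \emph{level system} is a sequence $\cK=(\cK_m)_{m\geq0}$ of finite, possibly empty, sets of open compact subgroups of $G$. The \emph{level} $N_\cK(\pi)$ of a representation $\pi$ is the least $m$ such that $\pi^K\neq0$ for some $K\in\cK_m$. It is $\infty$ if there is no such $m$.

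\begin{defn}\label{defn:detect}
A level system $\cK$ \emph{detects} the conductor attached to $r$ if there is a constant $D$ such that
\begin{enumerate}
\item[(D1)] $N_\cK(\pi)\geq\sw_r(\pi)-D$ for every irreducible tempered representation $\pi$;
\item[(D2)] $N_\cK(I(\chi))\leq a_r(\chi)+D$ for every unitary $\chi$ with $I(\chi)$ irreducible.
\end{enumerate}
The conductor is \emph{detectable} if it is detected by a level system in which $\#\cK_m$ is bounded.
\end{defn}

The next proposition, proved in section~\ref{sec:est}, replaces subgroups by lattices.

\begin{prop}\label{prop:lattice}
To every open compact subgroup $K$ of $G$ one can attach a lattice $\Lambda_K$ with the following properties. The implied constant is independent of $K$.

(i) If $X$ represents $\chi$ and $I(\chi)^K\neq0$, then $\Lambda_K$ meets the class of $X$.

(ii) For every $\xi\in\Lambda_K$ there is an irreducible tempered $\pi$ with $\pi^K\neq0$ and $\sw_r(\pi)=A(\xi)+O(1)$.
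\end{prop}

A \emph{flat} is a subspace of $\fa$ which is the common kernel of a subset of $\cM$, possibly the empty one. A \emph{vertex} is a flat of dimension one. For a flat $L$, let $n(L)$ be the number of $\mu\in\cM$ which do not vanish on $L$. We call $(G,r)$ \emph{obstructed} in the following two cases:
\begin{enumerate}
\item[(I)] $W$ is not transitive on the vertices;
\item[(II)] $G$ is almost simple of type $A_2$, and each $\mu\in\cM$ is a multiple of a root of $\hat G$.
\end{enumerate}
Our key lemma is the following. Its proof occupies section~\ref{sec:pf}.

\begin{lem}\label{lem:key}
Suppose that $(G,r)$ is obstructed. There are a constant $c>0$ and, for every large integer $m$, a set $\cX_m\subset\ft$ of at least $cm$ elements, such that:

(i) $A(X)=m+O(1)$ for all $X\in\cX_m$;

(ii) for each $D$ there is a constant $C(D)$, independent of $m$, such that a lattice on which $A\leq m+D$ meets the classes of at most $C(D)$ elements of $\cX_m$.
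\end{lem}

For almost simple $G$, we call $r$ \emph{standard} if it satisfies the condition on weights in Theorem~\ref{thm:intro}. The last two ingredients are proved in sections~\ref{sec:weights} and \ref{sec:example}.

\begin{prop}\label{prop:class}
Let $G$ be almost simple. If $r$ is not standard, then $(G,r)$ is obstructed.
\end{prop}

\begin{prop}\label{prop:example}
Let $G$ be almost simple. If $r$ is standard, then its conductor is detected by a level system with $\#\cK_m=1$ for all $m$.
\end{prop}

\subsection{Main theorems}\label{subsec:main}

\begin{thm}\label{thm:main}
Let $G$ be split reductive, and suppose that $(G,r)$ is obstructed. If a level system $\cK$ detects the conductor attached to $r$, then
\[
\limsup_{m\to\infty}\frac{\#\cK_m}{m}>0.
\]
In particular, the conductor is not detectable.
\end{thm}

\begin{proof}
Let $D$ be as in Definition~\ref{defn:detect}. By (D1) and Proposition~\ref{prop:lattice} (ii),
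\begin{equation}\label{eq:upper}
A\leq m'+D+O(1)\quad\text{on $\Lambda_K$, for all $K\in\cK_{m'}$.}
\end{equation}
Take $X\in\cX_m$, and a unitary $\chi$ represented by $X$ with $I(\chi)$ irreducible. By (D2) and (\ref{eq:ps}), we have $I(\chi)^K\neq0$ for some $K\in\cK_{m'}$ with $m'\leq m+D+O(1)$. Then $\Lambda_K$ meets the class of $X$, by Proposition~\ref{prop:lattice} (i). So (\ref{eq:upper}) gives $m'\geq m-D-O(1)$.

Hence there is a constant $D'$ such that the lattices $\Lambda_K$ with $K\in\cK_{m'}$ and $|m'-m|\leq D'$ satisfy $A\leq m+2D'$, and together meet the class of every element of $\cX_m$. Lemma~\ref{lem:key} yields
\[
\sum_{|m'-m|\leq D'}\#\cK_{m'}\geq cm/C(2D')
\]
for all large $m$, and the theorem follows.
\end{proof}

\begin{thm}\label{thm:main2}
Let $G$ be split and almost simple, and let $r$ be non-trivial. The conductor attached to $r$ is detectable if and only if $r$ is standard.
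\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:main} with Propositions~\ref{prop:class} and \ref{prop:example}.
\end{proof}

This is Theorem~\ref{thm:intro}. Here is an application to a group with non-trivial connected center.

\begin{cor}
For $G=\mathrm{GSp}(4)$ and $p$ odd, the conductor attached to the four-dimensional representation of $\hat G$ is not detectable.
\end{cor}

\begin{proof}
The space $\fa$ has dimension three, and the four weights satisfy the single relation $\mu_1+\mu_4=\mu_2+\mu_3$. So the vertices correspond bijectively to pairs of weights. Since $W$ preserves the partition into $\{\mu_1,\mu_4\}$ and $\{\mu_2,\mu_3\}$, the pairs $\{\mu_1,\mu_4\}$ and $\{\mu_1,\mu_2\}$ are not conjugate. We are in case (I).
\end{proof}

\section{An estimation of conductors}\label{sec:est}

In subsection~\ref{subsec:J} we attach an open compact subgroup and a character to a semisimple element. Subsection~\ref{subsec:types} shows that these pairs determine $\sw_r$ up to $O(1)$. Proposition~\ref{prop:lattice} is proved in subsection~\ref{subsec:lattice}.

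\subsection{The groups $J_\xi$}\label{subsec:J}
There are finitely many conjugacy classes of maximal tori in $G$. We fix representatives and call them \emph{reference tori}. For each reference torus $S$, fix root vectors $e_\alpha$ over a splitting field and a norm on $\fs$. Write $Y\in\fg$ as $Y_0+\sum_\alpha Y_\alpha e_\alpha$ with $Y_0\in\fs$. For $\xi\in\fs$, put $\rho_\alpha=\max(1,|\alpha(\xi)|)$ and
\[
\fj_\xi=\{Y\in\fg\mid\|Y_0\|\leq\epsilon,\ |Y_\alpha|\leq\epsilon\rho_\alpha^{-1/2}\text{ for all }\alpha\}.
\]
Here $\epsilon>0$ is a small constant, independent of $\xi$. We have $\rho_{\alpha+\beta}\leq\rho_\alpha\rho_\beta$ and $(\xi,[e_\alpha,e_{-\alpha}])=\alpha(\xi)(e_\alpha,e_{-\alpha})$. So, for $\epsilon$ small enough,
\[
\fj_\xi\subset pM_n(\ri),\qquad[\fj_\xi,\fj_\xi]\subset p\,\fj_\xi,\qquad\xi\in[\fj_\xi,\fj_\xi]^\perp.
\]
By (\ref{eq:CH}), $J_\xi=\exp\fj_\xi$ is a group, and $\chi_\xi(\exp Y)=\psi((\xi,Y))$ is a character of it.

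The number $\rho_\alpha$ is constant on Galois orbits of roots. The lattice $\fj_\xi$ is the sum of its intersections with $\fs$ and with the $F$-subspaces belonging to these orbits. Therefore every $\eta\in\fj_\xi^\perp$ satisfies
\begin{equation}\label{eq:dual}
\|\eta_0\|\leq C,\qquad|\eta_\alpha|\leq C\rho_\alpha^{1/2},
\end{equation}
with $C$ independent of $\xi$.

\begin{lem}\label{lem:perturb}
Let $C$ be any constant. If $\xi\in\fs$ and $\eta\in\fg$ satisfy (\ref{eq:dual}), then $A(\xi+\eta)-A(\xi)$ is bounded in terms of $C$.
\end{lem}

\begin{proof}
For an algebraic representation $V$ of $G$, let $A_V(\xi)$ be the sum of $\log^+|z|$ over the eigenvalues $z$ of $\xi$ on $V$. Each $W$-orbit in $\cM$, as a set of linear forms, is a rational multiple of an orbit of characters of $T$. The sum over an orbit of characters is a virtual character of $G$. Hence $A$ differs by $O(1)$ from an integral linear combination of finitely many $A_V$, and it suffices to treat $A_V$.

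Take a basis of $V\otimes\overline F$ consisting of weight vectors for $S$. In it $\xi$ is diagonal, with entries $z_i$. By (\ref{eq:dual}), the entries of $\eta$ satisfy
\[
|\eta_{ij}|\leq C'\max(1,|z_i-z_j|)^{1/2},
\]
where $C'\geq1$ depends only on $C$ and $V$. Fix $R>C'^2$ in $|\overline F^\times|$. The residue field of $\overline F$ is infinite. So there is $\tau\in\overline F$ such that $|\tau-z|=\max(R,|z|)$ for every eigenvalue $z$ of $\xi$ or of $\xi+\eta$. Put $d_i=|\tau-z_i|\geq R$. Then
\[
|\eta_{ij}|\leq C'\max(d_i,d_j)^{1/2}<(d_id_j)^{1/2}.
\]
In the expansion of $\det(\tau-\xi-\eta)$, every term other than $\prod_i(\tau-z_i)$ therefore has absolute value less than $\prod_id_i$. Thus the product of $\max(R,|z|)$ over the eigenvalues is the same for $\xi$ and for $\xi+\eta$. The two values of $A_V$ differ by at most $\dim V\cdot\log R$.
\end{proof}

\subsection{Comparison with types}\label{subsec:types}

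\begin{lem}\label{lem:yu}
If $\epsilon$ is small enough, every irreducible representation $\pi$ contains a pair $(J_\xi,\chi_\xi)$ with $\sw_r(\pi)=A(\xi)+O(1)$.
\end{lem}

\begin{proof}
We use the notation of subsection~\ref{subsec:sw}. After conjugation, $S$ is a reference torus. Since $S$ acts cocompactly on its building, we may also assume that $x$ lies in a fixed compact set. The Moy--Prasad lattices at $x$ are then uniformly comparable with the balls of a fixed norm on $\fg$. There are only finitely many possibilities for the groups $G^i$, since they contain $S$.

A character of $G^i$ is trivial on the commutator subgroup, which is open in the derived group. So there is $\xi_i$ in the center of $\fg^i$ such that $\phi_i(\exp Y)=\psi((\xi_i,Y))$ for $Y$ in a fixed neighborhood of $0$ in $\fg^i$. Put $\xi=\sum_i\xi_i\in\fs$. For $y$ in a fixed neighborhood of $0$ in $E$ and $\mu$ a weight of $r$ or a coroot, we have $\theta_\mu(\exp y)=\psi(\mathrm{tr}_{E/F}(y\mu(\xi)))$. Hence
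\[
\mathrm{depth}(\theta_\mu)=\log^+|\mu(\xi)|+O(1).
\]
This gives $\sw_r(\pi)=A(\xi)+O(1)$. With (\ref{eq:generic}), it also gives $\log\rho_\alpha=\ell_i+O(1)$ for the roots $\alpha$ of $G^{i+1}$ which are not roots of $G^i$. Let $\fn^{i+1}\subset\fg$ be the $F$-subspace belonging to these roots.

It remains to show that $J_\xi\subset K_+$ and that $\hat\phi=\chi_\xi$ on $J_\xi$. It suffices to check this on the generators $\exp Y$, where $Y$ lies in $\fj_\xi\cap\fg^0$ or in some $\fj_\xi\cap\fn^{i+1}$. In the first case $\exp Y\in G^0_{x,0+}$, and
\[
\hat\phi(\exp Y)=\prod_k\phi_k(\exp Y)=\psi((\xi,Y)).
\]
In the second case, $\|Y\|\leq C\epsilon q^{-\ell_i/2}$ with $C$ fixed. Over $E$, the element $\exp Y$ is the product of the $\exp(Y_\alpha e_\alpha)$ and of $\exp Z$, where $Z\in\fg^{i+1}\otimes E$ has norm at most a constant times $\|Y\|^2$. So $\exp Y\in J_+^{i+1}$ when $\epsilon$ is small. Hence $\hat\phi_k(\exp Y)=1$ for $k\leq i$. For $k>i$ we have $\hat\phi_k(\exp Y)=\psi((\xi_k,Y))=1$, because $\fn^{i+1}$ is orthogonal to $\fs$. For the same reason $\chi_\xi(\exp Y)=1$.
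\end{proof}

We fix such an $\epsilon$ from now on.

\begin{lem}\label{lem:intertwine}
Let $\fl$ be a lattice of small elements and $\xi'\in\fg$. Suppose that an irreducible representation $\pi$ has a vector $v\neq0$ with $\pi(\exp Y)v=\psi((\xi',Y))v$ for all $Y\in\fl$. Then $\sw_r(\pi)=A(\xi'')+O(1)$ for some $\xi''\in\xi'+\fl^\perp$.
\end{lem}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lem:yu}. The translates of $v$ span $\pi$, so some $\pi(g)v$ has a non-zero projection to the $\chi_\xi$-isotypic subspace. The two characters must then agree on $\exp(\fj_\xi\cap\Ad(g)\fl)$. This means that
\[
\xi-\Ad(g)\xi'\in(\fj_\xi\cap\Ad(g)\fl)^\perp=\fj_\xi^\perp+\Ad(g)\fl^\perp.
\]
Thus some $\xi''\in\xi'+\fl^\perp$ is conjugate to an element of $\xi+\fj_\xi^\perp$. Now apply Lemma~\ref{lem:perturb}.
\end{proof}

Taking $\fl=\fj_{\xi'}$ and using Lemma~\ref{lem:perturb} again, we obtain:

\begin{cor}\label{cor:sw}
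If an irreducible representation $\pi$ contains $(J_{\xi'},\chi_{\xi'})$, then $\sw_r(\pi)=A(\xi')+O(1)$.
\end{cor}

\subsection{Proof of Proposition~\ref{prop:lattice}}\label{subsec:lattice}

\begin{lem}\label{lem:uniform}
There is an integer $h\geq1$ with the following property. For every open compact subgroup $K$ of $G$ there is a lattice $\fk$ of small elements such that $\exp\fk\subset K$ and $k^h\in\exp\fk$ for all $k\in K$.
\end{lem}

\begin{proof}
After conjugation in $\GL_n(F)$, we have $K\subset\GL_n(\ri)$. The group $K\cap(1+pM_n(\ri))$ has bounded index in $K$. It is a torsion-free pro-$p$ group of rank at most $n^2[F:\Q_p]$. By \cite{DDMS}, Theorems 3.10 and 4.5, it has an open uniform subgroup $K'$ whose index is bounded in terms of $p$ and this rank. The logarithms of the elements of a uniform group form a $\Z_p$-module (\cite{DDMS}, section 4.3). So we can take $\fk=\log K'$, and for $h$ the factorial of a bound for $[K:K']$.
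\end{proof}

We put $\Lambda_K=\fk^\perp$.

(i) If $I(\chi)^K\neq0$, then $\chi$ is trivial on $B\cap gKg^{-1}$ for some $g$. Hence
\[
X\in(\fb\cap\Ad(g)\fk)^\perp=\fu+\Ad(g)\Lambda_K.
\]
So $\Ad(g)\Lambda_K$ meets $X+\fu$, and $\Lambda_K$ meets the class of $X$.

(ii) Since $A$ is locally constant, we may assume that $\xi$ is regular semisimple. Conjugating $K$ and $\xi$, we may assume that $\xi$ lies in the Lie algebra of a reference torus. Put $\xi'=h\xi$. If $Y\in\fj_{\xi'}$ and $\exp Y\in K$, then $\exp(hY)\in\exp\fk$, so $hY\in\fk$. Therefore
\[
\chi_{\xi'}(\exp Y)=\psi((\xi,hY))=1.
\]
Thus $\chi_{\xi'}$ is trivial on $J_{\xi'}\cap K$. Consequently the convolution of the idempotents attached to $(J_{\xi'},\chi_{\xi'})$ and to $(K,1)$ does not vanish at the identity. By the Plancherel theorem it acts non-trivially on some irreducible tempered $\pi$. This $\pi$ has a $K$-fixed vector and contains $(J_{\xi'},\chi_{\xi'})$. By Corollary~\ref{cor:sw}, $\sw_r(\pi)=A(h\xi)+O(1)=A(\xi)+O(1)$. \qed

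\section{Arrangements of weights}\label{sec:weights}

In this section we prove Proposition~\ref{prop:class}. Let $G$ be almost simple, and suppose that $W$ is transitive on the vertices of $\cM$. We must show that $r$ is standard or that we are in case (II). All weights and roots below are those of $\hat G$.

Every $W$-orbit $\cM_0\subset\cM$ spans the dual of $\fa$, and its vertices are vertices of $\cM$. So $\cM_0$ has the same vertices as $\cM$, and $W$ is transitive on them. The weights of a non-trivial irreducible representation include a minuscule weight or the short roots, where all roots count as short in the simply laced case (see \cite{Ste}). Let $\cM_0$ be such an orbit.

\subsection{The possibilities for $\cM_0$}
We exclude an orbit by exhibiting two vertices which are not conjugate.

\emph{Roots.} The vertices of a root system include the lines through its fundamental coweights. For an irreducible simply laced system of rank at least three, two of these lie on different numbers of root hyperplanes. Indeed, compare the subsystems $A_{n-1}$ and $A_1\times A_{n-2}$ of $A_n$, the subsystems $D_{n-1}$ and $A_1\times D_{n-2}$ of $D_n$ for $n\geq4$, and the subsystems $A_{n-1}$ and $D_{n-1}$ of $E_n$. This also excludes the short roots of $C_n$ for $n\geq3$ and of $F_4$, which form systems of type $D_n$ and $D_4$.

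\emph{Exterior powers.} Consider the sums of $k$ coordinates on the space $x_1+\dots+x_N=0$, where $2\leq k\leq N-2$. The vector
\begin{equation}\label{eq:vk}
(k-1,\,-1,\dots,-1,\,N-k-1)
\end{equation}
spans a vertex. It is cut out by the sums of $x_1$ and $k-1$ of the coordinates $x_2,\dots,x_{N-1}$. Now let $N\geq5$ and, by duality, $k\leq N/2$. Then $(1,-1,0,\dots,0)$ spans a vertex too. It is cut out by the sums of $k$ of the coordinates $x_3,\dots,x_N$. The two are not conjugate, because (\ref{eq:vk}) has no zero entry.

\emph{Spin representations.} Consider the spin weights of $B_n$ for $n\geq4$, or the half-spin weights of $D_n$ for $n\geq5$. The vector $(1,1,0,\dots,0)$ spans a vertex, cut out by the weights whose first two signs differ. For a suitable sign, $(\pm(n-3),1,\dots,1)$ spans a vertex, cut out by $n-1$ weights with exactly one plus sign among the last $n-1$ places. Again only the first vector has a zero entry.

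\emph{The representation of $E_7$ of dimension $56$.} In terms of the subsystem $A_7$, the weights are $\pm(x_i+x_j)$. The two vertices found above for $N=8$ and $k=2$ lie on $16$ and on $6$ of the hyperplanes.

\emph{The representations of $E_6$ of dimension $27$.} In terms of $A_5\times A_1$, the weights are, up to a common sign, $x_i+x_j$ and $-x_i\pm y$, where $x_1+\dots+x_6=0$. The line $x=0$ is a vertex on which $15$ weights vanish. The vector with $x=(1,-1,-1,-1,-1,3)$ and $y=1$ spans a vertex on which $9$ weights vanish.

Taking duals, triality and the isomorphisms in low rank into account, the remaining orbits are the non-zero weights of the representations in (\ref{eq:list}), and the roots of $A_2$.

\subsection{The other weights}
It remains to see that every $\mu\in\cM$ is proportional to an element of $\cM_0$. Let $d=\dim\fa$; we may assume $d\geq2$. Up to proportionality, $\cM_0$ has one of two shapes.

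For the defining representations of $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_n$, it is a basis $x_1,\dots,x_d$, and the vertices are the coordinate axes. If $\mu=\sum c_ix_i$ had two non-zero coefficients, it would cut out a new vertex in the corresponding coordinate plane.

In the other cases it consists of $d+1$ forms with the single relation $x_1+\dots+x_{d+1}=0$, and $W$ induces all permutations of their kernels. The vertices are spanned by the permutations of $(1,-1,0,\dots,0)$. Write $\mu=\sum c_ix_i$. If three of the $c_i$ were distinct, $\mu$ would cut out a new vertex in the plane supported on these three coordinates. So $\mu$ is proportional to a sum of $k$ coordinates. If $2\leq k\leq d-1$, then $\hat G$ is of type $A_d$ or $B_3$, and $W$ contains the symmetric group on the $x_i$. All sums of $k$ coordinates then occur up to scalars, and (\ref{eq:vk}) is a new vertex. Hence $k=1$ or $k=d$, and $\mu$ is proportional to some $x_i$. \qed

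\section{Proof of Lemma~\ref{lem:key}}\label{sec:pf}

We define the sets $\cX_m$ in subsection~\ref{subsec:X} and prove two estimates in subsection~\ref{subsec:poly}. Cases (I) and (II) are treated in subsections~\ref{subsec:I} and \ref{subsec:II}.

\subsection{The sets $\cX_m$}\label{subsec:X}
Let $\Pi$ be a flat of dimension two and $L\subset\Pi$ a vertex; both will be specified later. Choose $X'\in L$ and $X''\in\Pi$ which span $\Pi$. Put $n_1=n(L)$ and $n_2=n(\Pi)$, so that $0<n_1<n_2$. For an integer $s$ with $m/n_2+c_0\leq s\leq m/n_1$, put
\[
X_s=\p^{-s}X'+\p^{-t}X'',\qquad t=\Big\lfloor\frac{m-n_1s}{n_2-n_1}\Big\rfloor.
\]
Then $0\leq t\leq s-c_0$. If the constant $c_0\geq1$ is large enough, we have
\begin{equation}\label{eq:sizes}
\log|\mu(X_s)|=\begin{cases}s+O(1)&\text{if }\mu|_L\neq0,\\ t+O(1)&\text{if }\mu|_L=0\text{ and }\mu|_\Pi\neq0.\end{cases}
\end{equation}
The other weights vanish at $X_s$. So $A(X_s)=m+O(1)$. Let $\cX_m$ be the set of the $X_s$. It has $m(1/n_1-1/n_2)+O(1)$ elements, and only assertion (ii) of the lemma remains to be proved.

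In the rest of this section, implied constants may depend on $D$, and $\Lambda$ is a lattice on which $A\leq m+D$.

\subsection{Two estimates}\label{subsec:poly}
For a polynomial $P$ on $\fg$, let $\|P\|$ be the maximum of $|P|$ on $\Lambda$.

\begin{lem}\label{lem:gauss}
For polynomials $P$ and $Q$ of bounded degree, $\|P\|\,\|Q\|\leq C\|PQ\|$, with $C$ independent of $\Lambda$.
\end{lem}

\begin{proof}
A basis over $\Z_p$ identifies $\Lambda$ with $\Z_p^e$, where $e=\dim_{\Q_p}\fg$. Then $P$ and $Q$ become polynomials in $e$ variables with coefficients in $F$. On the finite-dimensional space of such polynomials of bounded degree, the supremum norm on $\Z_p^e$ is equivalent to the Gauss norm. The latter is multiplicative.
\end{proof}

Let $P=\prod_{\mu\in\cM}\mu^{n_\mu}$ be a monomial in the weights. For a flat $L'$, let $\deg_{L'}P$ be the sum of the $n_\mu$ over those $\mu$ which do not vanish on $L'$.

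\begin{lem}\label{lem:monomial}
Let $\kappa>0$, and suppose that $\deg_{L'}P\leq\kappa\,n(L')$ for every flat $L'$. Then $\log|P|-\kappa A$ is bounded above on $\ft\otimes\overline F$.
\end{lem}

\begin{proof}
Fix $X$. For $u\geq0$, let $L_u$ be the common kernel of the weights with $|\mu(X)|\leq q^u$. A weight vanishing on $L_u$ is a linear combination of these, with coefficients in a fixed finite set. So it satisfies $|\mu(X)|\leq q^{u+c}$ with $c$ fixed. It follows that
\[
\log|P(X)|\leq c\sum_\mu n_\mu+\int_0^\infty\sum_{|\mu(X)|>q^{u+c}}n_\mu\,du\leq c\sum_\mu n_\mu+\int_0^\infty\deg_{L_u}P\,du.
\]
Finally, $n(L_u)$ is at most the number of weights with $|\mu(X)|>q^u$. The integral of this number over $u\geq0$ is $A(X)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}: Case (I)}\label{subsec:I}
Let $d=\dim\fa\geq2$. Each vertex is the kernel of $d-1$ independent weights. By the exchange lemma, any two such sets of weights are joined by a chain of such sets in which neighbors have $d-2$ elements in common. The vertices of two neighbors lie in a common flat of dimension two. Since $W$ is not transitive, there is a flat $\Pi$ of dimension two containing two vertices which are not conjugate. Let $L$ be one of them and $\cO$ its $W$-orbit.

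Let $\Pi'$ be a $W$-conjugate of $\Pi$. A weight which does not vanish on $\Pi'$ vanishes on exactly one line of $\Pi'$, and this line is a vertex. Let $g_{\Pi'}$ be the product of those weights for which the line belongs to $\cO$, and $h_{\Pi'}$ the product of those for which it does not. Both monomials have positive degree. Put $f_{\Pi'}=g_{\Pi'}h_{\Pi'}$ and $N=\#\cM$, and define
\[
P=\sum_{\Pi'}f_{\Pi'}^N\,g_{\Pi'},\qquad Q=\sum_{\Pi'}f_{\Pi'}^N\,h_{\Pi'}.
\]
Since $W$ permutes the terms, $P$ and $Q$ are invariant polynomials.

\begin{lem}\label{lem:PQ}
We have $\log|PQ|\leq(2N+1)A+O(1)$ on $\fg$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:monomial}, it suffices to prove
\begin{equation}\label{eq:deg}
\deg_{L'}\big(f_{\Pi'}^Nf_{\Pi''}^N\,g_{\Pi'}h_{\Pi''}\big)\leq(2N+1)\,n(L')
\end{equation}
for all conjugates $\Pi'$, $\Pi''$ of $\Pi$ and all non-zero flats $L'$. Note that $\deg_{L'}f_{\Pi'}\leq n(L')$. Equality holds exactly when every weight vanishing on $\Pi'$ vanishes on $L'$, that is, when $L'\subset\Pi'$.

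If $L'\not\subset\Pi'\cap\Pi''$, the left side of (\ref{eq:deg}) is at most $2Nn(L')-N+2n(L')$. This is enough, because $n(L')\leq N$. If $\Pi'=\Pi''$, the monomial is $f_{\Pi'}^{2N+1}$, and (\ref{eq:deg}) is clear.

In the remaining case, $L'=\Pi'\cap\Pi''$ is a vertex. Suppose that $L'\in\cO$. Then no factor of $h_{\Pi'}$ or of $h_{\Pi''}$ vanishes on $L'$, and these two monomials have the same total degree. Hence
\[
\deg_{L'}(g_{\Pi'}h_{\Pi''})=\deg_{L'}(g_{\Pi'}h_{\Pi'})=n(L'),
\]
which gives (\ref{eq:deg}). If $L'\notin\cO$, the same argument applies with $g$ and $h$ interchanged.
\end{proof}

If $\Pi'\neq\Pi$, some weight vanishes on $\Pi$ but not on $\Pi'$, so $f_{\Pi'}(X_s)=0$. Only the term $\Pi'=\Pi$ therefore contributes to $P(X_s)$ and $Q(X_s)$. No factor of $h_\Pi$ vanishes on $L$. By (\ref{eq:sizes}), we get
\begin{align*}
\log|PQ(X_s)|&=(2N+1)m+O(1),\\
\log|Q(X_s)|&=Nm+s\deg h_\Pi+O(1).
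\end{align*}

Suppose now that $\Lambda$ meets the class of $X_s$. Then $|P(X_s)|\leq\|P\|$ and $|Q(X_s)|\leq\|Q\|$. On the other hand, Lemmas~\ref{lem:gauss} and \ref{lem:PQ} give
\[
\log\|P\|+\log\|Q\|\leq(2N+1)m+O(1)=\log|P(X_s)|+\log|Q(X_s)|+O(1).
\]
It follows that $\log|Q(X_s)|=\log\|Q\|+O(1)$. So $s$ is determined by $\Lambda$ and $m$ up to a bounded error. This proves the lemma in case (I).

\subsection{Proof of Lemma~\ref{lem:key}: Case (II)}\label{subsec:II}
Here $\fg=\mathfrak{sl}_3$ and $p>3$. We take $\Pi=\fa$, $X'=\diag(1,1,-2)$ and $X''=\diag(1,-1,0)$. Write the characteristic polynomial of an element of $\fg$ as $\tau^3+a\tau+b$, and put $\Delta=b^2+4a^3/27$. Up to a unit, $\Delta$ is the product of all the roots. The three root hyperplanes carry the same number of weights, so there is $\kappa>0$ with
\[
\log|\Delta|\leq\kappa A+O(1)\ \text{ on }\fg,\qquad\log|\Delta(X_s)|=\kappa m+O(1).
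\]
Moreover $a(X_s)\neq0$, and $\max(|a|^{1/2},|b|^{1/3})$, which is the largest absolute value of an eigenvalue, equals $q^s$ at $X_s$.

We claim that there is an integer $c$, depending only on $D$, with the following property: if $\xi,\xi'\in\Lambda$ lie in the classes of $X_s$ and $X_{s'}$, and $\xi'-\xi\in p^c\Lambda$, then $s=s'$. This will prove the lemma, because the index of $p^c\Lambda$ in $\Lambda$ does not depend on $\Lambda$.

Regard $a$, $b$ and $\Delta$ as polynomials in $z$ by evaluating them at $\xi+z(\xi'-\xi)$. For $z\in p^{-c}\Z_p$ this point lies in $\Lambda$, so that $\log|\Delta(z)|\leq\log|\Delta(0)|+O(1)$. Since $\deg\Delta\leq6$, the coefficient of $z^i$ in $\Delta$ has absolute value at most a constant times $|p|^{ci}|\Delta(0)|$. If $c$ is large, $\Delta$ is therefore a unit in the Tate algebra $\mathcal R=\C_p\langle z\rangle$.

The ring $\mathcal R$ is a principal ideal domain. Its units have constant absolute value on the disc $|z|\leq1$, and they have square and cube roots because $p>3$. Let $\delta\in\mathcal R^\times$ be a square root of $\Delta$. Then
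\[
\frac{\delta-b}{2}\cdot\frac{\delta+b}{2}=\Big(\frac a3\Big)^3.
\]
The two factors are coprime, since their sum is a unit. Hence they are cubes $u^3$ and $v^3$ in $\mathcal R$. Let $\omega$ be a primitive cube root of unity. Then
\[
\delta=u^3+v^3=(u+v)(u+\omega v)(u+\omega^2v),
\]
so each $u+\omega^iv$ is a unit. Thus $\max(|u|,|v|)=\max_i|u+\omega^iv|$ is constant on the disc. From $|a|=|uv|$ and $b=v^3-u^3$ we see that
\[
\max(|a|^{1/2},|b|^{1/3})=\max(|u|,|v|)
\]
at every point. Comparing $z=0$ and $z=1$, we get $s=s'$. This finishes the proof of Lemma~\ref{lem:key}.

\section{Examples of level systems}\label{sec:example}

In this section we prove Proposition~\ref{prop:example}. If $r$ is standard and $r_0$ is the corresponding representation in (\ref{eq:list}), then $W$ is transitive on the weight hyperplanes. So the functions $A$ for $r$ and $r_0$ are proportional up to $O(1)$. It is therefore enough to work with the function $A$ for $r_0$, and to rescale the levels afterwards. Put $\kappa=n(L)$, where $L$ is any vertex.

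\subsection{A criterion}
Let $\fg_\ri$ be a Chevalley lattice. For a subalgebra $\fh$ of $\fg$, put
\[
\Lambda_j=\fg_\ri+\p^{-j}(\fh^\perp\cap\fg_\ri),\qquad j\geq0.
\]
We shall find $\fh$ with the following properties.
\begin{enumerate}
\item[(a)] A Zariski dense set of elements of $\fh^\perp$ consists of semisimple elements conjugate over $\overline F$ into $L\otimes\overline F$.
\item[(b)] There is a constant $C$ such that $\Lambda_j$ meets the class of every regular $X\in\ft$ with $A(X)\leq\kappa j-C$.
\end{enumerate}
Let us first see that this suffices. For a large fixed $c$, put
\[
\fk_j=p^c\big((\fh\cap\fg_\ri)+\p^j\fg_\ri\big),\qquad K_j=\exp\fk_j.
\]
Then $K_j$ is a group, and $\Lambda_j\subset\fk_j^\perp\subset p^{-c'}\Lambda_j$ with $c'$ fixed. We take $\cK_m=\{K_{\lfloor m/\kappa\rfloor}\}$.

Let $\eta$ lie in the dense set of (a), and let $Y\in\fg$. After a conjugation, Lemma~\ref{lem:perturb} shows that $A(z\eta+Y)-\kappa\log|z|$ is bounded above as $|z|\to\infty$. By (\ref{eq:ck}), each $c_k(z\eta+Y)$ has degree at most $\kappa$ in $z$. By density, the same holds for all $\eta\in\fh^\perp$. Hence $A\leq\kappa j+O(1)$ on $\fk_j^\perp$. Lemma~\ref{lem:intertwine}, with $\xi'=0$, now gives
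\begin{equation}\label{eq:D1}
\sw_r(\pi)\leq\kappa j+O(1)\quad\text{for every irreducible $\pi$ with $\pi^{K_j}\neq0$.}
\end{equation}
This implies (D1).

Next let $\chi$ be given, and choose a regular representative $X$. By (b) and (\ref{eq:ps}), the lattice $\Lambda_j$ meets the class of $X$ as soon as $\kappa j\geq a_r(\chi)+O(1)$. This class is a single $G$-orbit, since $H^1(F,T)=1$. So $X\in\Ad(g)\fk_j^\perp$ for some $g$. Then $\chi$ is trivial on $B\cap gK_jg^{-1}$, and $I(\chi)$ has a non-zero $K_j$-fixed vector supported on $BgK_j$. This implies (D2).

In each case below, (b) is checked with a companion matrix, or with a variant of Kostant's section \cite{Kos}.

\subsection{The classical cases}
Here $\kappa=2$ and $A$ is, up to $O(1)$, the sum of $\log^+|z|$ over the eigenvalues $z$ in the defining representation of $\fg$.

For $\fg=\mathfrak{sl}_n$, let $\fh=\mathfrak{gl}_{n-1}$. A general element of $\fh^\perp$ is semisimple with eigenvalues $z,-z,0,\dots,0$, which gives (a). If $A(X)\leq2j-C$, the coefficients of the characteristic polynomial of $X$ lie in $\p^{-2j}\ri$. In its companion matrix they occupy the last column, and the last diagonal entry is zero. Conjugating by $\diag(1,\dots,1,\p^{-j})$, we get an element of $\Lambda_j$. This gives (b).

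Let $\fg$ be the orthogonal or symplectic Lie algebra of a space $V=V_+\oplus V_0\oplus V_-$, where $V_\pm$ are maximal isotropic with dual bases. Let $v$ be the last basis vector of $V_-$, and let $\fh$ be its annihilator. Then $\fh^\perp$ consists of the maps
\[
w\mapsto\langle u,w\rangle v\mp\langle v,w\rangle u,\qquad u\in V,
\]
with the upper sign in the orthogonal case. If $\langle u,v\rangle\neq0$, this map is semisimple with eigenvalues $z,-z,0,\dots,0$, which gives (a). For $u\in V_+$ we obtain the elements of $\mathfrak{gl}(V_+)$ supported in the last column. If $A(X)\leq2j-C$, the characteristic polynomial of $X$ on $V_+$ has coefficients in $\p^{-j}\ri$. Its companion matrix lies in $\Lambda_j$, which gives (b).

\subsection{The case of $G_2$}
Let $\fh=\mathfrak{sl}_3$, so that $\fh^\perp$ is the sum of the short root spaces. The weights are proportional to the long roots $\pm z_1,\pm z_2,\pm z_3$ of $\fg$, where $z_1+z_2+z_3=0$. Write $\sigma_k$ for the elementary symmetric functions. Then $\kappa=4$ and
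\[
A=2\log\max(1,|\sigma_2(z)|,|\sigma_3(z)|)+O(1).
\]
The invariant polynomials are generated by $\sigma_2(z)$ and $\sigma_3(z)^2$. The eigenvalues in the seven-dimensional representation of $\fg$ are $0,\pm y_1,\pm y_2,\pm y_3$, where $\sum y_i=0$ and the $z_i$ are the differences of the $y_i$. In this representation we use the generators
\begin{align*}
e_\alpha&=E_{12}+2E_{34}+E_{45}+E_{67},&e_\beta&=E_{23}+E_{56},\\
f_\alpha&=E_{21}+E_{43}+2E_{54}+E_{76},&f_\beta&=E_{32}+E_{65},
\end{align*}
where $\alpha$ is short, and we put $f=[f_\alpha,f_\beta]=-E_{31}+E_{42}-2E_{64}+E_{75}$.

As a module over $\mathfrak{sl}_3$, the space $\fh^\perp$ is the sum of the defining representation and its dual. So a general element is conjugate to $xe_\alpha+wf_\alpha$ with $xw\neq0$. This element is semisimple with $(z_i)=\sqrt{xw}\,(3,-3,0)$, which gives (a).

For (b), consider $\xi=xe_\alpha+e_\beta+wf_\alpha+uf$. By $T$-invariance and homogeneity, $\sigma_2(z)$ is a multiple of $xw$, and $\sigma_3(z)^2$ is a linear combination of $(xw)^3$ and $(xu)^2$. The coefficients of $xw$ and $(xw)^3$ can be read from $xe_\alpha+wf_\alpha$; they are $-9$ and $0$. For $w=0$, the characteristic polynomial of $\xi$ is $\tau^7+3x^2u^2\tau$. In that case $\sigma_2(y)=0$ and $\sigma_3(z)^2=-27\sigma_3(y)^2=81x^2u^2$. Hence, in general,
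\[
\sigma_2(z)=-9xw,\qquad\sigma_3(z)^2=(9xu)^2.
\]
For $X\in\ft$, the numbers $\sigma_2(z)$ and $\sigma_3(z)$ lie in $F$. If $A(X)\leq4j-C$, we can solve these equations with $x=\p^{-j}$ and $w,u\in\p^{-j}\ri$. Then $\xi\in\Lambda_j$.

\subsection{The spin conductor of $\mathrm{PGSp}(6)$}
Let $\fg=\mathfrak{sp}_6$, with eigenvalues $\pm x_1,\pm x_2,\pm x_3$. The weights are proportional to $\pm y_0,\dots,\pm y_3$, where
\[
y_0=x_1+x_2+x_3,\qquad y_i=2x_i-y_0\quad(1\leq i\leq3).
\]
We have $\sum y_i=0$ and $\kappa=4$. Let $p_1,p_2,p_3$ be the elementary symmetric functions of the $x_i^2$. Then $\sigma_2(y)=-2p_1$, $\sigma_3(y)^2=64p_3$ and $\sigma_4(y)=p_1^2-4p_2$. So
\begin{equation}\label{eq:spin}
A=\log\max\big(1,\,|p_1|^2,\,|p_1^2-4p_2|^2,\,|p_3|\big)+O(1).
\end{equation}

Let $V_2$ be the plane spanned by the second pair of a symplectic basis, $V_4$ its orthogonal complement, and $\fh=\mathfrak{sp}(V_2)\oplus\mathfrak{sp}(V_4)$. An element $\eta\in\fh^\perp$ maps each of $V_2$ and $V_4$ to the other. The restriction of $\eta^2$ to $V_2$ is self-adjoint, so it is a scalar $z^2$. If $z\neq0$, then $\eta$ is semisimple with $(x_1,x_2,x_3)=(z,z,0)$. Two of the $y_i$ vanish, which gives (a).

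For (b), put $x=\p^{-j}$ and consider
\[
\xi=\begin{pmatrix}a&E_{33}\\ vE_{22}+wE_{11}&-{}^ta\end{pmatrix},\qquad a=xE_{12}+xE_{23}+uE_{21}.
\]
It lies in $\Lambda_j$ when $u\in\p^{-j}\ri$ and $v,w\in\ri$. A direct computation gives
\[
\det(\tau-\xi)=\tau^2(\tau^2-xu)^2+x^2v\tau^2-x^4w.
\]
Therefore
\[
p_1=2xu,\qquad p_1^2-4p_2=-4x^2v,\qquad p_3=x^4w.
\]
By (\ref{eq:spin}), every class with $A\leq4j-C$ is reached. This proves (b), and completes the proof of Proposition~\ref{prop:example}.

\begin{rem}
Let $\mathcal L$ be the sum of a self-dual lattice in $V_4$ and a lattice in $V_2$ on which the symplectic form generates $\p^k\ri$. Its stabilizer is the paramodular group of degree three and type $(1,1,\p^k)$. For a suitable $\mathcal L$, the image of this group in $\mathrm{PGSp}_6(F)$ contains $K_{\lceil k/2\rceil}$. By (\ref{eq:D1}), an irreducible representation with a paramodular vector of this type has spin Swan conductor at most $2k+O(1)$. This is the origin of the expectation stated at the end of the introduction.
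\end{rem}

\end{document}
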